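\documentclass[oneside,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{thmB}{Theorem~B}

\newcommand{\lxr}{\longrightarrow}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\A}{\mathscr A}
\newcommand{\C}{\mathscr C}
\newcommand{\G}{\mathscr G}
\newcommand{\X}{\mathscr X}
\newcommand{\mz}{\mathsf Z}
\newcommand{\Dsg}{\mathsf D_{\mathsf{sg}}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Tor}{\mathsf{Tor}}
\DeclareMathOperator{\Ker}{\mathsf{Ker}}
\DeclareMathOperator{\Coker}{\mathsf{Coker}}
\DeclareMathOperator{\Image}{\mathsf{Im}}
\DeclareMathOperator{\pd}{\mathsf{pd}}
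\DeclareMathOperator{\id}{\mathsf{id}}
\DeclareMathOperator{\silp}{\mathsf{silp}}
\DeclareMathOperator{\spli}{\mathsf{spli}}
\DeclareMathOperator{\smod}{\mathsf{mod}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\Gproj}{\mathsf{Gproj}}
\DeclareMathOperator{\mono}{\mathsf{mono}}

\begin{document}

\title[Morita rings via square-zero ideals]{Gorenstein-projective modules over Morita rings \\ via square-zero ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao and Psaroudakis constructed Gorenstein-projective modules over Morita rings with zero bimodule homomorphisms, and gave a criterion for these rings to be Gorenstein. We give a short proof of their theorem by reducing modulo the off-diagonal ideal. Earlier proofs of the construction assemble a complex over the diagonal subring with a two-sided Horseshoe Lemma and then equip it with an action of the Morita ring. Here this is replaced by lifting one map into a free module. The argument uses only $\Tor_1$ and $\Ext^1$ and applies to square-zero extensions that need not split. We also include a proof of their companion theorem on monomorphism categories.
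\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction and Main Results}

This note concerns the Gorenstein homological algebra of Artin algebras of the form
\[
\Lambda_{(0,0)}=\begin{pmatrix} A & {}_AN_B\\ {}_BM_A & B\end{pmatrix},
\]
in which the product of any two off-diagonal entries is zero. They are known as {\em Morita rings with zero bimodule homomorphisms}. A module over $\Lambda_{(0,0)}$ is a tuple $(X,Y,f,g)$, consisting of an $A$-module $X$, a $B$-module $Y$ and homomorphisms $f\colon M\otimes_AX\to Y$ and $g\colon N\otimes_BY\to X$ with $g(N\otimes f)=0$ and $f(M\otimes g)=0$; see \cite{Green}.

In the triangular case $M=0$, Zhang \cite{Zhang} described the Gorenstein-projective modules under a compatibility hypothesis on $N$. Gao and Psaroudakis \cite{GP} imposed this hypothesis on both bimodules. Their {\bf\textsf{compatibility conditions}} are:
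\begin{enumerate}
\item[(C1)] $M\otimes_A-$ and $N\otimes_B-$ take acyclic complexes of projective modules to acyclic complexes.
\item[(C2)] $\Ext^1_A(U,N)=0=\Ext^1_B(Z,M)$ for all $U\in\Gproj A$ and $Z\in\Gproj B$.
\end{enumerate}
Our goal is a simpler proof of their main theorem. We state it in the full form of \cite[Theorems 3.10 and 4.13]{GP}. The two cases $(\alpha)$ and $(\beta)$ of the first of these differ only in notation, and both are part (i) below.

\begin{thmA}[Gao--Psaroudakis]
Let $\Lambda=\Lambda_{(0,0)}$ be as above.
\begin{enumerate}
\item[(i)] ({\bf\textsf{Gorenstein-projectives}}) Suppose that (C1) and (C2) hold. Let $U\in\Gproj A$ and $Z\in\Gproj B$, and let
\[
0\to N\otimes_BZ\xrightarrow{s}X\xrightarrow{\pi_X}U\to0,
\qquad
0\to M\otimes_AU\xrightarrow{t}Y\xrightarrow{\pi_Y}Z\to0
\]
be exact sequences of $A$-modules and of $B$-modules, respectively. Then
\[
\big(X,\ Y,\ t(M\otimes\pi_X),\ s(N\otimes\pi_Y)\big)\ \in\ \Gproj\Lambda .
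\]
\item[(ii)] ({\bf\textsf{Gorenstein algebras}}) Suppose that the functors $\mz_A\colon X\mapsto(X,0,0,0)$ and $\mz_B\colon Y\mapsto(0,Y,0,0)$ are homological embeddings, that is, they induce isomorphisms on all $\Ext$ groups.
\begin{enumerate}
\item[(a)] If $M_A$ and $N_B$ are projective and ${}_BM$ and ${}_AN$ have finite projective dimension, then $\silp\Lambda\le\max\{\silp A,\silp B\}+1$.
\item[(b)] If ${}_BM$ and ${}_AN$ are projective and $M_A$ and $N_B$ have finite projective dimension, then $\spli\Lambda\le\max\{\spli A,\spli B\}+1$.
\end{enumerate}
\end{enumerate}
\end{thmA}

In \cite{GP}, part (ii) is stated as a transfer of finiteness, and the bound found in its proof also involves the projective dimensions of the bimodules.

Part (i) has been extended by Guo and Xi \cite{GX} to certain Morita rings with one nonzero bimodule homomorphism, by Mao \cite{Mao} to trivial extensions, and by Qin \cite{Qin} to cleft extensions of abelian categories. The shortest earlier proof we know, and the closest to ours, is that of \cite[Theorem 3.3]{Mao}. It regards $\Lambda$ as the trivial extension \cite{FGR} of $R=A\times B$ by $I=M\oplus N$, so that $X$ and $Y$ are handled together, and it otherwise follows the plan of \cite{GP}. The given module $W$ is restricted to $R$, where it is an extension of $W/IW$ by $I\otimes_RW/IW$. A generalized Horseshoe Lemma is applied in both directions. One then checks that the resulting matrix differentials are $\Lambda$-linear. Finally, total acyclicity is deduced from the description of the projective $\Lambda$-modules.

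We keep $R$ and $I$, but use $R$ only as a quotient of $\Lambda$. The key point is that $\Ext^1_\Lambda(W,I)=0$. An embedding $W/IW\to R^m$ with Gorenstein-projective cokernel therefore lifts to a map $W\to\Lambda^m$, which is $\Lambda$-linear from the start. A single commutative square shows that this map is injective, and that both its cokernel and the syzygy of $W$ inherit the hypotheses on $W$. This proves (i) with no Horseshoe Lemma, no matrix differentials, no linearity check and no description of the projective $\Lambda$-modules. Part (ii) comes down to the observation that $I$ is projective over $\Lambda$ on one side.

The ingredients have well-known precedents. The injectivity argument is the one used with the local flatness criterion \cite[\S22]{Matsumura}. Testing G-dimension after reduction modulo a regular element goes back to Auslander and Bridger \cite{AB}. Recognizing Gorenstein-projectives through a class closed under syzygies and cosyzygies is standard, and Chen and Lu \cite{CL} use this method for tensor rings. Gorensteinness criteria for wider classes of rings than in (ii) are obtained, by longer arguments, in \cite{CL} and by Kostas \cite{Kostas}.

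The paper \cite{GP} has a second theorem, which we include for completeness. For an Artin algebra $\Gamma$, let $\mono(\Gamma)$ be the exact category of monomorphisms $(X\to Y)$ of $\Gamma$-modules, and let $\C$ be its full subcategory given by $\pd X<\infty$. The other terms are defined in Section~\ref{secmono}.

\begin{thmB}[Gao--Psaroudakis]
({\bf\textsf{Gorenstein categories}}) Suppose that $\Gamma$ is $n$-Gorenstein.
\begin{enumerate}
\item[(i)] The subcategory $\C$ of $\mono(\Gamma)$ is $n$-Gorenstein.
\item[(ii)] The categories $\smod\ul{\C}$ and $\smod\ul{\Omega^n(\C)}$ are abelian. The first is $3n$-Gorenstein, the second is Frobenius, and as triangulated categories
\[
\Dsg(\smod\ul\C)\simeq\ul{\Gproj}(\smod\ul\C),\qquad
\Dsg(\smod\ul{\Omega^n(\C)})\simeq\ul{\smod}\ \ul{\Omega^n(\C)} .
\]
\end{enumerate}
\end{thmB}

Part (i) and the Frobenius property follow from a direct computation of $n$th syzygies. For the bound $3n$ we reproduce the argument of Matsui and Takahashi \cite{MT}, also used in \cite{GP}, and we claim no simplification of that step.

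Section~\ref{secprelim} sets up reduction modulo a square-zero ideal. The two parts of Theorem~A are proved in Sections~\ref{secGP} and~\ref{secGor}. Theorem~B is proved in Section~\ref{secmono}, which is independent of them.

\smallskip
\noindent{\bf Conventions and Notation.}
Unless stated otherwise, modules are finitely generated left modules. Maps are composed from right to left, which is opposite to the order in \cite{GP}. For an Artin algebra $R$ we have $\silp R=\id{}_RR$, the supremum of the injective dimensions of the projective modules. By duality, $\spli R=\id R_R$ is the supremum of the projective dimensions of the injective modules. The algebra is $n$-Gorenstein if both numbers are at most $n$.

\section{Morita Rings and Square-Zero Ideals}\label{secprelim}

This section records the elementary facts on which the proof rests.

\subsection{Gorenstein-Projective Modules}
Let $R$ be an Artin algebra. A complex $P^\bullet$ of projective $R$-modules is {\bf\textsf{totally acyclic}} if $P^\bullet$ and $\Hom_R(P^\bullet,R)$ are both acyclic. The modules of cycles of such complexes are the {\bf\textsf{Gorenstein-projective}} modules, and they form the category $\Gproj R$. Every $G\in\Gproj R$ has the following properties.
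\begin{enumerate}
\item[(G1)] $\Ext^i_R(G,R)=0$ for $i\ge1$.
\item[(G2)] The kernel of any epimorphism $P\to G$ with $P$ projective lies in $\Gproj R$.
\item[(G3)] There is a monomorphism $G\to R^m$ whose cokernel lies in $\Gproj R$.
\end{enumerate}
Indeed, the left half of a totally acyclic complex for $G$ is a projective resolution, which gives (G1). By (G1) this half can be replaced by any other projective resolution, which gives (G2). For (G3), add a complex $0\to Q\xrightarrow{1}Q\to0$, with $Q$ projective, so that the term containing $G$ becomes free.

\subsection{Reduction}\label{subred}
Let $\Lambda$ be an Artin algebra and $I$ an ideal with $I^2=0$. Then $I$ is a bimodule over $R=\Lambda/I$. We view $R$-modules as the $\Lambda$-modules annihilated by $I$. For a $\Lambda$-module $W$ put $\ol W=W/IW=R\otimes_\Lambda W$, and write $\ol u$ for the reduction of a map $u$. Reduction is right exact and preserves projectives, and
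\begin{equation}\label{eqhom}
\Hom_\Lambda(W,L)=\Hom_R(\ol W,L)\quad\text{for every $R$-module $L$.}
\end{equation}
Likewise $I\otimes_\Lambda W=I\otimes_R\ol W$. Tensoring $0\to I\to\Lambda\to R\to0$ with $W$ thus gives an exact sequence, natural in $W$,
\begin{equation}\label{eqmu}
0\lxr\Tor_1^\Lambda(R,W)\lxr I\otimes_R\ol W\xrightarrow{\ \mu_W\ }W\lxr\ol W\lxr0,
\end{equation}
where $\mu_W$ is multiplication.

For $\Lambda=\Lambda_{(0,0)}$ we always take $I=\bigl(\begin{smallmatrix}0&N\\M&0\end{smallmatrix}\bigr)$, so that $R=A\times B$. An $R$-module is then a pair $(U,Z)$ of an $A$-module and a $B$-module, and it is Gorenstein-projective exactly when $U$ and $Z$ are. The ideal $I$ is the pair $({}_AN,{}_BM)$ as a left $R$-module and the pair $(M_A,N_B)$ as a right $R$-module.

\section{Gorenstein-Projective Modules over Square-Zero Extensions}\label{secGP}

We first prove a lifting theorem for an arbitrary square-zero ideal, and then read off Theorem~A~(i).

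\subsection{Lifting from the Quotient}
Let $\Lambda$, $I$ and $R$ be as in subsection~\ref{subred}, and assume that
\begin{equation}\label{eqC}
\Tor_1^R(I,G)=0=\Ext^1_R(G,I)\quad\text{for all }G\in\Gproj R.
\end{equation}
Let $\X$ be the class of $\Lambda$-modules $W$ such that $\ol W\in\Gproj R$ and $\mu_W$ is injective. By \eqref{eqmu}, the last condition means that $\Tor_1^\Lambda(R,W)=0$.

\begin{lem}\label{lemkey}
Let $K\xrightarrow{u}P\to V\to0$ be an exact sequence of $\Lambda$-modules with $P$ projective. Suppose that $\ol u$ is injective and $\ol V\in\Gproj R$. Then $u$ is injective, $K$ and $V$ lie in $\X$, and $\Ext^1_\Lambda(V,I)=0=\Ext^1_\Lambda(V,\Lambda)$.
\end{lem}

\begin{proof}
The sequence $0\to\ol K\to\ol P\to\ol V\to0$ is exact. Hence $\ol K\in\Gproj R$ by (G2), and $I\otimes\ol u$ is injective by \eqref{eqC}. As $P$ is projective, $\mu_P$ is injective, and therefore so is
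\[
u\,\mu_K=\mu_P\,(I\otimes\ol u).
\]
It follows that $\mu_K$ is injective, so $K\in\X$. It also follows that $\Ker u$ meets $\Image\mu_K=IK$ in zero. But $\Ker u\subseteq IK$ because $\ol u$ is injective. Thus $u$ is injective.

We can now compute with the exact sequence $0\to K\to P\to V\to0$. It gives $\Tor^\Lambda_1(R,V)=\Ker\ol u=0$, so $V\in\X$. By \eqref{eqhom} it also gives
\[
\Ext^1_\Lambda(V,L)=\Coker\Hom_\Lambda(u,L)=\Coker\Hom_R(\ol u,L)=\Ext^1_R(\ol V,L)
\]
for every $R$-module $L$. This group vanishes for $L=I$ by \eqref{eqC} and for $L=R$ by (G1). Since $\Lambda$ is an extension of $R$ by $I$, we get $\Ext^1_\Lambda(V,\Lambda)=0$.
\end{proof}

The theorem follows by applying the lemma twice, with a given module first in the role of $V$ and then in the role of $K$.

\begin{thm}\label{thmlift}
Assume \eqref{eqC}. If $W$ is a $\Lambda$-module such that $\ol W\in\Gproj R$ and $\mu_W$ is injective, then $W\in\Gproj\Lambda$.
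\end{thm}

\begin{proof}
Let $W\in\X$ and choose an exact sequence
\begin{equation}\label{eqleft}
0\lxr W'\xrightarrow{\ u\ }P\lxr W\lxr0
\end{equation}
with $P$ projective. The map $\ol u$ is injective because $\Tor_1^\Lambda(R,W)=0$. By Lemma~\ref{lemkey}, $W'\in\X$ and $\Ext^1_\Lambda(W,I)=0=\Ext^1_\Lambda(W,\Lambda)$.

Next, choose $j\colon\ol W\to R^m$ as in (G3). Since $\Ext^1_\Lambda(W,I^m)=0$, the composite $W\to\ol W\to R^m$ lifts to a map $v\colon W\to\Lambda^m$. Then $\ol v=j$, so Lemma~\ref{lemkey} applies to $v$ and gives an exact sequence
\begin{equation}\label{eqright}
0\lxr W\xrightarrow{\ v\ }\Lambda^m\lxr W''\lxr0
\end{equation}
with $W''\in\X$.

Repeat \eqref{eqleft} to the left and \eqref{eqright} to the right, and splice. The result is an acyclic complex of projective modules having $W$ as a module of cycles. Each spliced sequence stays exact under $\Hom_\Lambda(-,\Lambda)$, since $\Ext^1_\Lambda(-,\Lambda)$ vanishes on $\X$ by the first paragraph. Hence the complex is totally acyclic.
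\end{proof}

\subsection{The Case of Morita Rings}
It remains to match the hypotheses of Theorem~A~(i) with those of Theorem~\ref{thmlift}.

\begin{proof}[Proof of Theorem~A~\textup{(i)}]
For $G=(G_1,G_2)\in\Gproj R$ we have
\begin{align*}
\Tor_1^R(I,G)&=\Tor_1^A(M,G_1)\oplus\Tor_1^B(N,G_2),\\
\Ext^1_R(G,I)&=\Ext^1_A(G_1,N)\oplus\Ext^1_B(G_2,M).
\end{align*}
The first group vanishes by (C1), applied to totally acyclic complexes for $G_1$ and $G_2$. The second vanishes by (C2). Thus \eqref{eqC} holds.

Let $W$ be the tuple in the statement. As $M\otimes\pi_X$ and $N\otimes\pi_Y$ are surjective, $IW=\Image s\oplus\Image t$. Hence $\ol W=(U,Z)\in\Gproj R$, and $\mu_W$ is the injective map
\[
s\oplus t\colon(N\otimes_BZ)\oplus(M\otimes_AU)\lxr X\oplus Y.
\]
By Theorem~\ref{thmlift}, $W\in\Gproj\Lambda$.
\end{proof}

\begin{rem}
Finite generation is not essential. Over an arbitrary ring, let total acyclicity be tested against all projective modules, and assume that $\Tor_1^R(I,G)=0=\Ext^1_R(G,I^{(J)})$ for all Gorenstein-projective $R$-modules $G$ and all sets $J$. The same proof works, with the sequences $0\to I^{(J)}\to\Lambda^{(J)}\to R^{(J)}\to0$ in place of their finite versions. For trivial extensions this is \cite[Theorem 3.3]{Mao}.
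\end{rem}

Theorem~\ref{thmlift} also applies when $W$ cannot be restricted to $R$.

\begin{exam}
Let $S\neq0$ be a ring whose additive group is free of finite rank, and let $p$ be a prime. Take $\Lambda=S/p^2S$ and $I=p\Lambda$. The projection $\Lambda\to R$ has no ring section, since the characteristics differ. Still $I\cong R$ as bimodules, so \eqref{eqC} holds, and $\mu_W$ is the map $W/pW\to W$ given by multiplication by $p$. Therefore $W$ is Gorenstein-projective whenever it is free over $\mathbb Z/p^2$ and $W/pW\in\Gproj R$.
\end{exam}

\section{Homological Embeddings and Self-Injective Dimension}\label{secGor}

In this section $\Lambda=\Lambda_{(0,0)}$, and we prove Theorem~A~(ii). The hypothesis on $\mz_A$ and $\mz_B$ enters only through the next lemma. It is contained in \cite[Proposition 4.1]{GP}, where it comes from the theory of stratifying ideals. We give a direct argument.

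\begin{lem}\label{lemtensor}
If $\mz_A$ and $\mz_B$ are homological embeddings, then $I\otimes_RI=0$.
\end{lem}

\begin{proof}
Put $X=N\otimes_BM$. The first column of $\Lambda$ is a projective module with submodule $\mz_B(M)$ and quotient $\mz_A(A)$. Hence
\[
\Ext^1_\Lambda(\mz_B(M),\mz_A(X))\cong\Ext^2_\Lambda(\mz_A(A),\mz_A(X))\cong\Ext^2_A(A,X)=0.
\]
So the exact sequence $0\to\mz_A(X)\to(X,M,0,1_X)\to\mz_B(M)\to0$ splits. Then $I$ annihilates its middle term, which means that $1_X=0$. Thus $N\otimes_BM=0$, and $M\otimes_AN=0$ by symmetry. The direct sum of these two products is $I\otimes_RI$.
\end{proof}

\begin{proof}[Proof of Theorem~A~\textup{(ii)}]
(a) We may assume that $d=\max\{\silp A,\silp B\}=\id{}_RR$ is finite. Regard $R$ also as the diagonal subring, so that $\Lambda=R\oplus I$. By Lemma~\ref{lemtensor}, multiplication $I\otimes_R\Lambda\to I$ is an isomorphism of right $\Lambda$-modules. Since $I_R$ is projective, so is $I_\Lambda$, and therefore $\pd R_\Lambda\le1$. By duality, every injective left $R$-module has injective dimension at most one over $\Lambda$. Taking an injective coresolution over $R$, we obtain
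\[
\id{}_\Lambda L\le\id{}_RL+1\quad\text{for every $R$-module $L$.}
\]
The module ${}_RI$ has a finite resolution by projective modules, each of injective dimension at most $d$, so $\id{}_RI\le d$. Both end terms of $0\to I\to\Lambda\to R\to0$ thus have injective dimension at most $d+1$ over $\Lambda$. Hence $\silp\Lambda\le d+1$.

(b) The equality $I\otimes_RI=0$ is left-right symmetric, so the same argument applies with the sides exchanged.
\end{proof}

\section{Monomorphisms and Coherent Functors}\label{secmono}

Let $\Gamma$ be an $n$-Gorenstein Artin algebra. We compute the category $\Omega^n(\C)$ of $n$th syzygies of objects of $\C$, and deduce Theorem~B.

\subsection{The Syzygies of $\C$}
We regard $\mono(\Gamma)$ as a category of modules over the algebra $T$ of triangular $2\times2$ matrices over $\Gamma$. Writing its objects as tuples $(X,Y,f,0)$, as in \cite{GP}, changes neither morphisms nor exact sequences. The projective $T$-modules are the objects $(P\xrightarrow{1}P)\oplus(0\to Q)$ with $P$ and $Q$ projective. Both $\mono(\Gamma)$ and $\C$ contain them and are closed under extensions and kernels of epimorphisms. So both are exact categories with enough projectives, and their projectives are those of $T$.

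Gorenstein-projective objects in such a category are defined as for modules, with total acyclicity tested against all projective objects. An exact subcategory is {\bf\textsf{$m$-Gorenstein}} if each of its objects has, within the subcategory, a resolution of length at most $m$ by Gorenstein-projective objects of the ambient category. This includes the case of the whole category.

We use two standard facts \cite[Section 10.2]{EJ}: every $n$th syzygy of a $\Gamma$-module is Gorenstein-projective, and a Gorenstein-projective module of finite projective dimension is projective.

Let $\G$ consist of the monomorphisms with projective domain and Gorenstein-projective cokernel. It contains the projectives and is closed under finite direct sums and summands. Its objects split by (G1), so they are, up to isomorphism, the objects $(P\xrightarrow{1}P)\oplus(0\to G)$ with $P$ projective and $G\in\Gproj\Gamma$. An underline denotes the stable category modulo projectives.

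\begin{lem}\label{lemsyz}
We have $\Omega^n(\C)=\G\subseteq\Gproj(\mono(\Gamma))$ and $\ul\G\simeq\ul{\Gproj}\,\Gamma$.
\end{lem}

\begin{proof}
The domain and cokernel functors on $\mono(\Gamma)$ are exact and preserve projectives, so they preserve $n$th syzygies. The two facts above now give $\Omega^n(\C)\subseteq\G$.

If $P^\bullet$ is a totally acyclic complex over $\Gamma$, then $(0\to P^\bullet)$ is totally acyclic in $\mono(\Gamma)$, because $\Hom_T((0\to P^\bullet),(X\to Y))=\Hom_\Gamma(P^\bullet,Y)$. Its cycles lie in $\G\subseteq\C$. After adding projective summands, we see that every object of $\G$ is Gorenstein-projective and lies in $\Omega^n(\C)$.

Finally, $G\mapsto(0\to G)$ and $(X\to Y)\mapsto Y$ preserve projectives and induce mutually inverse equivalences between $\ul{\Gproj}\,\Gamma$ and $\ul\G$.
\end{proof}

\subsection{Coherent Functors}
For an additive category $\mathscr D$, let $\smod\mathscr D$ be the category of finitely presented contravariant additive functors from $\mathscr D$ to abelian groups. For an abelian category $\A$ with enough projectives, put $\Dsg(\A)=\mathsf D^{\mathsf b}(\A)/\mathsf K^{\mathsf b}(\proj\A)$. We need the following general results, which also underlie the proof in \cite{GP}.
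\begin{enumerate}
\item[(F1)] If $\mathscr D$ has weak kernels, then $\smod\mathscr D$ is abelian, and its projectives are the summands of representable functors. If $\mathscr D$ is triangulated, then $\smod\mathscr D$ is Frobenius \cite{Freyd}.
\item[(F2)] The stable category of a Frobenius exact category, such as $\Gproj\Gamma$, is triangulated \cite{Happel}.
\item[(F3)] If $\A$ is $m$-Gorenstein for some $m$, there is a triangle equivalence $\Dsg(\A)\simeq\ul{\Gproj}\,\A$ \cite[Corollary 4.13]{Bel}.
\end{enumerate}

\begin{proof}[Proof of Theorem~B]
For (i), truncate a projective resolution at the $n$th syzygy and apply Lemma~\ref{lemsyz}. The same lemma, with (F1) and (F2), shows that $\smod\ul{\Omega^n(\C)}$ is a Frobenius abelian category; in particular all its objects are Gorenstein-projective. By (F3), it remains to show that $\smod\ul\C$ is abelian and $3n$-Gorenstein. Here we follow \cite{MT}.

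Write $h_C=\ul{\Hom}(-,C)$ for $C\in\C$, and let $\xi\colon0\to U\to V\to W\to0$ be exact in $\C$. We make three observations.
\begin{enumerate}
\item[(1)] The sequence $h_U\to h_V\to h_W$ is exact, because maps from projectives to $W$ lift to $V$.
\item[(2)] If $W\in\G$, then $\ul\Hom(W,C)\to\ul\Hom(V,C)\to\ul\Hom(U,C)$ is exact for all $C\in\C$. Indeed $\Ext^1_T(W,T)=0$, so maps from $U$ to projectives extend to $V$.
\item[(3)] Pulling $\xi$ back along an epimorphism $P\to W$ with $P$ projective gives its left rotation $0\to\Omega W\to U\oplus P\to V\to0$ in $\C$. If the terms of $\xi$ lie in $\G$, embed $U$ in a projective $Q$ with $Q/U\in\G$. Pushing out then gives the right rotation $0\to V\to W\oplus Q\to Q/U\to0$ in $\G$, since $\Ext^1_T(W,Q)=0$.
\end{enumerate}
Any morphism of $\C$ becomes surjective after a projective summand is added to its domain. By (1), $\ul\C$ has weak kernels, so $\smod\ul\C$ is abelian, and each $F\in\smod\ul\C$ is the cokernel of $h_V\to h_W$ for some $\xi$. Repeated left rotation gives a projective resolution
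\[
\cdots\to h_{\Omega U}\to h_{\Omega V}\to h_{\Omega W}\to h_U\to h_V\to h_W\to F\to0.
\]
By Lemma~\ref{lemsyz}, its terms in degrees at least $3n$ are represented by objects of $\G$. Keep these terms, and continue them to the right by repeated right rotation. In the resulting complex, any two consecutive maps come from a short exact sequence in $\G$. The complex is acyclic by (1), and totally acyclic by (2) and Yoneda's Lemma. Hence the $3n$th syzygy of $F$ is Gorenstein-projective.
\end{proof}

\end{document}
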